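\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}_k}
\newcommand{\Il}{{\textstyle\int_l^H}}
\newcommand{\Ir}{{\textstyle\int_r^H}}
\newcommand{\by}[1]{\overset{#1}{=}}

\begin{document}
\title{Integrals and the antipode of a quasi-Hopf algebra.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bulacu and Caenepeel states that a finite dimensional quasi-Hopf
algebra $H$ has a one dimensional space of integrals and a bijective antipode,
and provides explicit mutually inverse isomorphisms between $\int_l^H\ot H^*$
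and $H$. We prove the whole theorem from the axioms by describing the invariants
of one $H$-module, $\End(H)$, in two ways. The proof needs a single short
computation with the $3$-cocycle condition, and uses neither Hopf modules nor the
Krull--Schmidt Theorem. It also shows that a quasi-Hopf algebra with a non-zero
left integral is finite dimensional, with no bijectivity assumption on the
antipode.
\end{abstract}

\section{Introduction}
Drinfeld's quasi-Hopf algebras \cite{dr} are a generalization of Hopf algebras in
which coassociativity holds only up to conjugation by a $3$-cocycle. Larson and
Sweedler \cite{ls} showed that a finite dimensional Hopf algebra has a non-zero
left integral, unique up to a scalar, and that its antipode is bijective. Their
argument rests on Hopf modules, and so on coassociativity. Later proofs, due to
Kuperberg and to Van Daele, avoid Hopf modules; see \cite{vd} and the comparison
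in \cite{kr}.

For a finite dimensional quasi-Hopf algebra $H$ with bijective antipode, Hausser
and Nill \cite{hn2} obtained existence and uniqueness of integrals from a
structure theorem for quasi-Hopf bimodules. Panaite and Van Oystaeyen \cite{pv}
obtained existence from an explicit map $P$ of $H$ into the space $\int_l^H$ of
left integrals. Bulacu and Caenepeel \cite[Theorem 2.2]{bc} then constructed an
isomorphism $\theta:\int_l^H\ot H^*\to H$, expressed its inverse through $P$, and
deduced that the antipode is automatically bijective. Their proof takes the
properties of $P$ from \cite{pv} and makes three separate computations with the
cocycle condition: one in a preparatory lemma, and one for each of the two
composites. Kadison \cite{ka} follows the same route over a commutative ring.

The shortest proof known to us, and the closest to ours, is Schauenburg's
\cite[Section 4]{sch}. He takes an automorphism of $H\ot H$ introduced by
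Drinfeld, transposes it to $H\ot H^*$, and keeps track of its compatibility with
several left and right actions. He then applies Drinfeld's map (or the structure
theorem) to $H^{\rm op,cop}$, and obtains $H^*\cong H$ from the Krull--Schmidt
Theorem. A comparison of two bimodules gives the bijectivity of the antipode. This
argument does not produce the formulas for $\theta$ and $\theta^{-1}$.

In Section~\ref{se:int} we prove the complete theorem, formulas included, using
only two identities for a version $\Gamma$ of Drinfeld's map
(Lemma~\ref{le:gamma}). These identities show that $\End(H)$, with its usual
$H$-action, is free, so that its space of invariants is isomorphic to
$\int_l^H\ot H^*$. The same two identities show that the invariants are exactly
the maps $b\mapsto\beta bh$ with $h\in H$ (Lemma~\ref{le:inv}). Comparing the two
descriptions gives a bijection $\int_l^H\ot H^*\to H$, and this bijection is
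$\theta$ (Theorem~\ref{th:main}). No composite involving $\theta$ has to be
computed, and $P$ and its properties come out of the proof. There is no passage to
$H^{\rm op,cop}$ and no cancellation of direct summands. Apart from linear
algebra, everything we use is proved below.

The injectivity of $\theta$ turns out to need no finiteness hypothesis. This gives
Corollary~\ref{co:fin}, which removes the bijectivity of the antipode from the
finiteness criteria in \cite{bc}. The origin of each ingredient is recorded in
Remarks~\ref{re:credit}.

\section{Preliminaries}\label{se:prel}
Throughout, $k$ is a field and $\ot=\ot_k$. A quasi-bialgebra is an associative
unital $k$-algebra $H$ with algebra maps $\Delta:H\to H\ot H$ and $\va:H\to k$ and
an invertible element $\Phi\in H\ot H\ot H$ such that, for all $h\in H$,
\begin{gather}
\Phi\,(\Delta\ot\id)(\Delta(h))=(\id\ot\Delta)(\Delta(h))\,\Phi,\label{q1}\\
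(\va\ot\id)(\Delta(h))=h=(\id\ot\va)(\Delta(h)),\label{q2}\\
(1\ot\Phi)(\id\ot\Delta\ot\id)(\Phi)(\Phi\ot1)
 =(\id\ot\id\ot\Delta)(\Phi)(\Delta\ot\id\ot\id)(\Phi),\label{q3}\\
(\id\ot\va\ot\id)(\Phi)=1\ot1.\label{q4}
\end{gather}
Our notation is that of \cite{bc}: $\Delta(h)=\sum h_1\ot h_2$,
$\Delta(h_i)=\sum h_{(i,1)}\ot h_{(i,2)}$, and
\[
\Phi=\sum X^1\ot X^2\ot X^3,\qquad
\Phi^{-1}=\sum x^1\ot x^2\ot x^3=\sum y^1\ot y^2\ot y^3 .
\]
A quasi-Hopf algebra is a quasi-bialgebra with an algebra anti-endomorphism $S$,
\emph{not assumed to be bijective}, and elements $\alpha,\beta\in H$ such that
\begin{gather}
\sum S(h_1)\alpha h_2=\va(h)\alpha,\qquad
\sum h_1\beta S(h_2)=\va(h)\beta\qquad(h\in H),\label{q5}\\
\sum X^1\beta S(X^2)\alpha X^3=1,\qquad
\sum S(x^1)\alpha x^2\beta S(x^3)=1.\label{q6}
\end{gather}
We recall the usual normalizations. Applying $\va\ot\va\ot\id\ot\id$ and
$\id\ot\id\ot\va\ot\va$ to \eqref{q3} shows that the invertible elements
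$(\va\ot\id\ot\id)(\Phi)$ and $(\id\ot\id\ot\va)(\Phi)$ are idempotent. Together
with \eqref{q4}, this gives
\begin{equation}\label{q7}
\text{$\va$, applied to any one factor of $\Phi$ or $\Phi^{-1}$, yields $1\ot1$.}
\end{equation}
Applying $\va$ to \eqref{q6} and then to \eqref{q5}, we find that
$\va(\alpha)\va(\beta)=1$ and $\va\circ S=\va$. As in \cite{hn1}, we put
\begin{equation}\label{p}
p_R=\sum p^1\ot p^2=\sum x^1\ot x^2\beta S(x^3);
\qquad\text{by \eqref{q7},}\quad\sum\va(p^1)p^2=\beta .
\end{equation}

\section{Integrals in quasi-Hopf algebras}\label{se:int}
Let $H$ be a quasi-Hopf algebra. An element $m$ of a left $H$-module is
\emph{invariant} if $h\cdot m=\va(h)m$ for all $h\in H$. The invariants of the
left regular module are the left integrals, and they form the space $\int_l^H$.
The space $\int_r^H$ of right integrals is defined by $th=\va(h)t$ for all
$h\in H$.

For a left $H$-module $V$, we consider two left actions on $H\ot V$. The
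\emph{free} action is multiplication on the first factor, and its space of
invariants is $\int_l^H\ot V$. The \emph{diagonal} action is
$h\cdot(a\ot v)=\sum h_1a\ot h_2v$. Define $\Gamma,\Psi:H\ot V\to H\ot V$ by
\[
\Gamma(a\ot v)=\sum X^1a_1\ot S(X^2a_2)\alpha X^3v,\qquad
\Psi(a\ot v)=\sum a_1p^1\ot a_2p^2v .
\]
Since $\Delta$ is an algebra map, $\Psi$ is $H$-linear from the free action to the
diagonal one.

\begin{lemma}\label{le:gamma}
For all $h,a\in H$ and $v\in V$, we have
\begin{gather}
\sum\Gamma(h_1a\ot h_2v)=(h\ot1)\,\Gamma(a\ot v),\label{g1}\\
\sum\Gamma(p^1\ot p^2v)=1\ot v.\label{g2}
\end{gather}
Hence $\Gamma\circ\Psi=\id$. If $H$ and $V$ are finite dimensional, then $\Psi$ is
bijective with inverse $\Gamma$.
\end{lemma}

\begin{proof}
For the first identity,
\begin{align*}
\sum\Gamma(h_1a\ot h_2v)
&=\sum X^1h_{(1,1)}a_1\ot S(X^2h_{(1,2)}a_2)\alpha X^3h_2v\\
&\by{\eqref{q1}}\sum h_1X^1a_1\ot S(h_{(2,1)}X^2a_2)\alpha h_{(2,2)}X^3v
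 \by{\eqref{q5}}(h\ot1)\,\Gamma(a\ot v).
\end{align*}
For the second, write \eqref{q3} as
\[
(\Phi\ot1)(\Delta\ot\id\ot\id)(\Phi^{-1})
=(\id\ot\Delta\ot\id)(\Phi^{-1})(1\ot\Phi^{-1})(\id\ot\id\ot\Delta)(\Phi).
\]
Then
\begin{align*}
\sum\Gamma(p^1\ot p^2v)
&=\sum X^1x^1_1\ot S(X^2x^1_2)\,\alpha\,X^3x^2\,\beta\,S(x^3)v\\
&\by{\eqref{q3}}\sum y^1X^1\ot S(y^2_1x^1X^2)\,\alpha\,y^2_2x^2X^3_1\,\beta\,
 S(y^3x^3X^3_2)v\\
&\by{\eqref{q5}}\sum\va(y^2)\va(X^3)\,y^1X^1\ot S(x^1X^2)\alpha x^2\beta
 S(y^3x^3)v\\
&\by{\eqref{q7}}\sum1\ot S(x^1)\alpha x^2\beta S(x^3)v\by{\eqref{q6}}1\ot v .
\end{align*}
The two identities give $\Gamma(\Psi(a\ot v))=(a\ot1)(1\ot v)=a\ot v$. On a finite
dimensional space, a one-sided inverse is two-sided.
\end{proof}

We make $\End(H)$ into a left $H$-module by
$(h\cdot f)(b)=\sum h_1f(S(h_2)b)$. For $h\in H$ and $f\in\End(H)$, define
$f_h\in\End(H)$ and $R(f)\in H$ by
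\[
f_h(b)=\beta bh,\qquad R(f)=\sum X^1f\big(S(X^2)\alpha X^3\big).
\]

\begin{lemma}\label{le:inv}
$R$ restricts to a bijection from the invariants of $\End(H)$ onto $H$, with
inverse $h\mapsto f_h$.
\end{lemma}

\begin{proof}
The map $f_h$ is invariant by \eqref{q5}, and $R(f_h)=h$ by \eqref{q6}.

Conversely, let $f$ be invariant. Take $V=H$, the left regular module, and define
$F,G:H\ot H\to H$ by $F(a\ot b)=af(b)$ and $G=F\circ\Gamma$. Then
$G(1\ot1)=R(f)$, and the invariance of $f$ gives
\[
G(a\ot b)=\sum X^1a_1f\big(S(a_2)S(X^2)\alpha X^3b\big)=\va(a)\,G(1\ot b).
\]
It follows that $G(1\ot b)=\sum G(b_1\ot b_2)$, which equals $b\,G(1\ot1)$ by
\eqref{g1}. Thus $G(a\ot b)=\va(a)\,bR(f)$, and
\[
f(b)=F(1\ot b)\by{\eqref{g2}}\sum G(p^1\ot p^2b)\by{\eqref{p}}\beta bR(f).
\]
That is, $f=f_{R(f)}$.
\end{proof}

From now on, we take $V=H^*$ with the action
$(h\cdot\varphi)(b)=\varphi(S(h)b)$, and we identify $a\ot\varphi\in H\ot H^*$
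with the map $b\mapsto\varphi(b)a$. In this way $H\ot H^*$, with the diagonal
action, is a submodule of $\End(H)$. It is all of $\End(H)$ when $H$ is finite
dimensional. Let $\theta:\int_l^H\ot H^*\to H$ be the restriction of $R\circ\Psi$.
For $t\in\int_l^H$, $\varphi\in H^*$ and $b\in H$, the definitions give
\begin{equation}\label{psi}
\Psi(t\ot\varphi)(b)=\sum\varphi\big(S(t_2p^2)b\big)\,t_1p^1,
\end{equation}
and therefore
\begin{equation}\label{theta}
\theta(t\ot\varphi)=\sum\varphi\big(S(X^2t_2p^2)\alpha X^3\big)\,X^1t_1p^1 .
\end{equation}
This is the map of \cite{bc}. In the next statement, $\rightharpoonup$ denotes the
untwisted action on $H^*$, given by $(h\rightharpoonup\varphi)(b)=\varphi(bh)$.

\begin{theorem}[Bulacu--Caenepeel]\label{th:main}
Let $H$ be a finite dimensional quasi-Hopf algebra, with dual bases $\{e_i\}$ of
$H$ and $\{e^i\}$ of $H^*$, and put
\[
P(h)=\sum_j\big\langle e^j,\ \beta S\big(S(X^2(e_j)_2)\alpha X^3\big)h\big\rangle
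\,X^1(e_j)_1\qquad(h\in H).
\]
\begin{enumerate}
\item[(i)] The map $\theta:\int_l^H\ot H^*\to H$ given by \eqref{theta} is an
isomorphism of left $H$-modules, where $H$ acts on $H^*$ by $\rightharpoonup$ and
on itself by left multiplication. In particular, $\dim_k\int_l^H=1$. The map $P$
is a projection of $H$ onto $\int_l^H$, and
\[
\theta^{-1}(h)=\sum_iP(e_ih)\ot e^i\qquad(h\in H).
\]
\item[(ii)] $S$ is bijective.
\item[(iii)] $S(\int_l^H)=\int_r^H$, $S(\int_r^H)=\int_l^H$ and
$\dim_k\int_r^H=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{le:gamma}, $\Psi$ is an isomorphism from the free module
$H\ot H^*$ to $\End(H)$. It therefore maps $\int_l^H\ot H^*$ bijectively onto the
invariants of $\End(H)$. By Lemma~\ref{le:inv}, $R$ maps these bijectively onto
$H$. Hence $\theta$ is bijective, $\dim_k\int_l^H=1$, and
$\theta^{-1}(h)=\Gamma(f_h)$.

To make the inverse explicit, write $f_h=\sum_je_j\ot\varphi_j$, where
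$\varphi_j(b)=\langle e^j,\beta bh\rangle$. Then
\begin{equation}\label{inverse}
\theta^{-1}(h)(b)=\Gamma(f_h)(b)
=\sum_j\varphi_j\Big(S\big(S(X^2(e_j)_2)\alpha X^3\big)b\Big)X^1(e_j)_1=P(bh).
\end{equation}
This is the stated formula for $\theta^{-1}$. It shows that
$\theta^{-1}(ah)(b)=\theta^{-1}(h)(ba)$ for all $a\in H$, which is the asserted
$H$-linearity. Since $\theta^{-1}(h)\in\int_l^H\ot H^*$, taking $b=1$ in
\eqref{inverse} gives $P(h)\in\int_l^H$. Finally, if $t\in\int_l^H$, then the
factors in front of $t$ in the definition of $P(t)$ act through $\va$, so that
$P(t)=\va(\beta)\va(\alpha)\sum_j\langle e^j,t\rangle e_j=t$ by \eqref{q7} and
\eqref{q2}.

(ii) Take $0\neq t\in\int_l^H$, let $\varphi\in H^*$ vanish on $S(H)$, and put
$h=\theta(t\ot\varphi)$. By Lemma~\ref{le:inv}, $f_h=\Psi(t\ot\varphi)$.
Evaluating at $S(a)$ and using \eqref{psi}, we get
\[
\beta S(a)h=\sum\varphi\big(S(at_2p^2)\big)\,t_1p^1=0\qquad(a\in H).
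\]
By \eqref{q6}, $h=\sum S(x^1)\alpha x^2\beta S(x^3)h=0$, and so $\varphi=0$ by
(i). Thus $S$ is surjective, and hence bijective.

(iii) $S$ is an anti-automorphism with $\va\circ S=\va$. Therefore $ht=\va(h)t$
holds for all $h$ if and only if $S(t)S(h)=\va(S(h))S(t)$ holds for all $h$, that
is, if and only if $S(t)\in\int_r^H$. So $S(\int_l^H)=\int_r^H$, and this space
has dimension one by (i). The same argument, with the sides exchanged, gives
$S(\int_r^H)=\int_l^H$.
\end{proof}

Bulacu and Caenepeel also prove that a quasi-Hopf algebra with \emph{bijective}
antipode and a non-zero left integral is finite dimensional. For Hopf algebras it
is classical that bijectivity is not needed \cite{sw}, and the same is true here.

\begin{corollary}\label{co:fin}
A quasi-Hopf algebra $H$ is finite dimensional if and only if $\int_l^H\neq0$. In
particular, a quasi-Hopf algebra that is semisimple as an algebra is finite
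dimensional.
\end{corollary}

\begin{proof}
One implication is part of Theorem~\ref{th:main}. For the other, note that in any
dimension $\Psi$ is injective and maps $\int_l^H\ot H^*$ to invariants, and $R$ is
injective on invariants. So $\theta$ is injective. If $0\neq t\in\int_l^H$, then
$\varphi\mapsto\theta(t\ot\varphi)$ embeds $H^*$ in the span of the finitely many
elements $X^1t_1p^1$ that occur in \eqref{theta}. Hence $H$ is finite dimensional.

If $H$ is semisimple, then $\va:H\to k$ has a left $H$-linear section, and its
value at $1$ is a non-zero left integral.
\end{proof}

\begin{remarks}\label{re:credit}
(i) Lemma~\ref{le:gamma} is known, and we have included its proof to keep the
argument self-contained. Up to passing to $H^{\rm op,cop}$, the maps $\Gamma$ and
$\Psi$ are those of Drinfeld \cite[\S1]{dr}, called $\vartheta_V^{\pm1}$ in
\cite{sch}. The identities \eqref{g1} and \eqref{g2} are forms of the identities
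for $p_R$ and $q_R$ in \cite{hn1}, and the computations behind them also occur in
\cite{bc}.

(ii) The statement of Lemma~\ref{le:inv} is an instance of the duality adjunction
in a monoidal category \cite[\S2.10]{egno}, and has a counterpart in
\cite[\S1]{dr}. The idea of composing $H$-linear maps $H\ot H\to H$ with
Drinfeld's map is Schauenburg's \cite[Section 4]{sch}. The proof of
Theorem~\ref{th:main}(ii) is a shortened form of the argument in \cite{bc}.

(iii) The simplification comes from the factorization $\theta=R\circ\Psi$ through
the invariants of $\End(H)$, together with the observation that both factors are
inverted using \eqref{g1} and \eqref{g2}, with no further cocycle computation. We
have not found this proof, or Corollary~\ref{co:fin} in the generality stated, in
the literature.
\end{remarks}

\end{document}
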